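\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}
\newcommand{\dd}{\,\mathrm d}

\title[Scaling limits of order polynomials]
{Log-concavity and scaling limits of order polynomials of skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Order polynomials of skew shapes have nonnegative coefficients by a
theorem of Ferroni, Morales, and Panova. We determine all their scaling
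limits. Every entire function that vanishes at the origin and has
nonnegative Taylor coefficients is a limit of rescaled order polynomials
of fences. Hence the coefficients need not be log-concave, their
consecutive ratios can occur in any order, and the arguments of the zeros
are dense. Log-concavity is shown to fail for an explicit fence with
\(19\) elements, and to fail at \(n/(31\log n)\) or more indices for some
skew shape with \(n\) cells, for all large \(n\). The proofs use a beta
integral for the coefficients.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let \(P\) be a poset with \(n\ge1\) elements. For a positive integer
\(t\), let \(\Omega(P,t)\) count the order-preserving maps from \(P\) to a
chain with \(t\) elements. This count is given by a polynomial
\[
\Omega(P,t)=c_1t+c_2t^2+\cdots+c_nt^n,
\]
the \emph{order polynomial} of \(P\). The Ehrhart polynomial of the order
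polytope of \(P\) is \(\Omega(P,t+1)\) \cite{Stanley}. We call
\(\Omega(P,t)\) \emph{log-concave} if \(c_k^2\ge c_{k-1}c_{k+1}\) for
\(1<k<n\). We regard a skew shape as a poset by ordering its cells
coordinatewise, so that its order polynomial counts plane partitions with
bounded entries. A \emph{fence} is a poset whose Hasse diagram is a path.
Up to isomorphism, the fences are the ribbons among the skew shapes.

The coefficients \(c_k\) can be negative for general posets; see Liu and
Tsuchiya \cite{LiuTsuchiya}. Kreweras expressed the order polynomial of a
skew shape as a determinant \cite{Kreweras}. Fomin and Kirillov gave a
formula with nonnegative coefficients for straight shapes
\cite{FominKirillov}. Ferroni, Morales, and Panova proved that
\(c_k\ge0\) for all skew shapes \cite{FMPSkew}, and used the case of
fences to prove Ehrhart positivity for lattice path matroids
\cite{FMPLPM}. Jochemko and Menon obtained positivity results for marked
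order polytopes \cite{JochemkoMenon}. Kahane showed that, for a fence,
\(n!\,c_k\) counts the labelings with \(k\) blocks for a suitable block
statistic \cite{Kahane}. Huang developed Bernstein transfer methods for
fences and circular fences \cite{Huang}, and Til\`epe proved the block
identity for all skew shapes \cite{Tilepe}.

These results do not address whether the coefficients are log-concave, and
we have found no answer to that question in the literature. Log-concavity
holds for chains and rectangles, whose order polynomials are products of
real linear factors. The \emph{values} \(\Omega(P,1),\Omega(P,2),\ldots\)
form a log-concave sequence for every poset \cite{Brenti}. We refer to
\cite{FerroniHigashitani} for related questions on Ehrhart polynomials.

We answer the question negatively by proving a converse to the positivity
theorem. Log-concavity is unchanged when \(\Omega(P,t)\) is replaced by
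\(A\,\Omega(P,\tau z)\) with \(A,\tau>0\). We determine all limits of such
rescalings.

\begin{theorem}\label{thm:main}
For an entire function \(f\), the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Taylor coefficients of \(f\) at \(0\) are nonnegative, and
\(f(0)=0\).
\item There are skew shapes \(P_i\) and numbers \(A_i,\tau_i>0\) such that
\(A_i\,\Omega(P_i,\tau_iz)\to f(z)\) uniformly on compact subsets of
\(\mathbb C\).
\item Statement \textup{(ii)} holds with fences \(P_i\) and with
\(\tau_i\to0\).
\end{enumerate}
\end{theorem}

Thus a closed condition on finitely many coefficients that is invariant
under rescaling holds for all fences only if it already follows from
nonnegativity.

\begin{corollary}\label{cor:consequences}
Let \(m\ge2\) be an integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each of the \(m!\) strict orderings of
\(c_2/c_1,\ldots,c_{m+1}/c_m\) is attained by a fence.
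\item For every \(S\subseteq\{2,\ldots,m\}\) and \(\varepsilon>0\), some
fence satisfies \(c_k^2<\varepsilon c_{k-1}c_{k+1}\) for \(k\in S\), and
\(c_{k-1}c_{k+1}<\varepsilon c_k^2\) for all other
\(k\in\{2,\ldots,m\}\).
\item Every open sector with vertex \(0\) contains zeros of order
polynomials of fences, and these zeros accumulate at \(0\).
\end{enumerate}
\end{corollary}

Proposition~\ref{prop:example} gives a fence with \(19\) elements whose
order polynomial is not log-concave. For skew shapes that need not be
connected, the number of failures can be nearly linear. Throughout,
\(\log\) denotes the natural logarithm.

\begin{theorem}\label{thm:many}
For every sufficiently large \(n\), some skew shape with \(n\) cells
satisfies \(c_k^2<c_{k-1}c_{k+1}\) for at least \(n/(31\log n)\) values of
\(k\).
\end{theorem}

\begin{remark}\label{rem:scope}
\begin{enumerate}[label=\textup{(\roman*)}]
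\item Corollary~\ref{cor:consequences}(i) is analogous to the theorem of
Alavi, Malde, Schwenk, and Erd\H{o}s that the numbers of independent sets
of each size in a graph can occur in any order \cite{AMSE}.
\item Our results concern the coefficients of \(\Omega(P,t)\), not those
of \(\Omega(P,t+1)\). They also leave unimodality open, since unimodality
is not invariant under rescaling; see Section~\ref{sec:unimodality}.
\end{enumerate}
\end{remark}

Section~\ref{sec:preliminaries} gives the integral formula for the
coefficients and estimates its integrands. Section~\ref{sec:recursion}
constructs the fences and derives a recursion for their order polynomials.
Section~\ref{sec:limits} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:consequences}. Section~\ref{sec:examples} contains the
explicit example and the proof of Theorem~\ref{thm:many}.
Section~\ref{sec:unimodality} discusses unimodality.

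\subsection{An observation on long monotone runs}

The coefficient \(c_k\) of a fence is a sum of integrals indexed by the
ways of cutting the fence into \(k\) pieces. A piece with \(u\) ascents
and \(d\) descents contributes the factor \(x^u(1-x)^d\) to the integrand.
The maximum of this factor is \(1\) for a monotone piece and \(2^{-u-d}\)
when \(u=d\).

Consider a fence that begins with long ascending and descending runs of
almost equal length and ends with a much longer zigzag. The dominant way
to make \(k-1\) cuts is to detach the first \(k-1\) runs. One more cut
detaches the \(k\)-th run, so \(c_{k+1}/c_k\) depends asymptotically on
that run alone. We adjust each ratio separately by inserting a bounded
number of opposite steps in the middle of its run and slightly changing
the length of the run.

\section{Preliminaries}\label{sec:preliminaries}

We encode fences by words and express their order polynomials by
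integrals.

\subsection{A beta integral for the coefficients}

Let \(w=w_1\cdots w_\ell\) be a word in the letters \(\sU,\sD\). Its fence
has elements \(a_0,\ldots,a_\ell\), with \(a_{i-1}<a_i\) if \(w_i=\sU\)
and \(a_{i-1}>a_i\) if \(w_i=\sD\). Every fence arises in this way. Denote
its order polynomial by \(\Omega_w(t)=\sum_kc_k(w)t^k\). Let \(u(w)\) and
\(d(w)\) count the letters \(\sU\) and \(\sD\), and put
\[
|w|=u(w)+d(w),\qquad h(w)=u(w)-d(w),\qquad
\phi_w(x)=x^{u(w)}(1-x)^{d(w)}.
\]
A \emph{factor} of \(w\) is a possibly empty string of consecutive letters
of \(w\). For integers \(u,d\ge0\), write
\begin{equation}\label{eq:beta}
\beta(u,d)=\int_0^1x^u(1-x)^d\dd x=\frac{u!\,d!}{(u+d+1)!}.
\end{equation}

Set \(J_{\sU}(x)=[x,1]\) and \(J_{\sD}(x)=[0,x]\). For a letter
\(\lambda\), define an operator on polynomials by
\begin{equation}\label{eq:operator}
(T_\lambda g)(x)=\phi_\lambda(x)g(x)+t\int_{J_\lambda(x)}g(y)\dd y,
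\end{equation}
and put \(T_w=T_{w_1}\cdots T_{w_\ell}\).

Let \(X\subseteq\{1,\ldots,\ell\}\) be a set of \(k-1\) positions, called
\emph{cuts}. Deleting the letters in these positions splits \(w\) into
possibly empty words \(v_1,\ldots,v_k\). Let \(\mathcal R_X\) be the set
of \(x\in[0,1]^k\) such that \(x_i\le x_{i+1}\) if the \(i\)-th deleted
letter is \(\sU\), and \(x_i\ge x_{i+1}\) if it is \(\sD\).

The next lemma is the integral form of Kahane's block identity
\cite{Kahane}; compare \cite{Tilepe}. We include a short proof with
Bernstein polynomials, a method used for fences by Huang \cite{Huang}.

\begin{lemma}\label{lem:integral}
For every word \(w\),
\begin{equation}\label{eq:transfer}
\Omega_w(t)=t\int_0^1(T_w1)(x)\dd x.
\end{equation}
Consequently,
\begin{equation}\label{eq:cuts}
c_k(w)=\sum_{|X|=k-1}\ \int_{\mathcal R_X}
\phi_{v_1}(x_1)\cdots\phi_{v_k}(x_k)\dd x_1\cdots\mathrm dx_k.
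\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:transfer} are polynomials in \(t\), so we may
assume that \(t\) is a positive integer. For \(0\le j<t\), put
\(b_j(x)=\binom{t-1}{j}x^j(1-x)^{t-1-j}\). Then \(\sum_jb_j=1\), and
\(tb_j\) is the density of the \((j+1)\)-st smallest of \(t\) independent
uniform points of \([0,1]\). Hence \(t\int_x^1b_j\) is the probability
that at most \(j\) of the points lie below \(x\). Conditioning on the
first \(t-1\) points gives
\[
t\int_x^1b_j(y)\dd y=\sum_{i<j}b_i(x)+(1-x)b_j(x).
\]
Thus \(T_{\sU}b_j=\sum_{i\le j}b_i\). Replacing \(x\) by \(1-x\) gives
\(T_{\sD}b_j=\sum_{i\ge j}b_i\).

By induction on \(|w|\), we obtain \(T_w1=\sum_i\omega_ib_i\), where
\(\omega_i\) counts the order-preserving maps from the fence to
\(\{0,\ldots,t-1\}\) that send \(a_0\) to \(i\). Since
\(t\int_0^1b_i=1\), this proves \eqref{eq:transfer}. To obtain
\eqref{eq:cuts}, expand each operator in \eqref{eq:transfer} into the two
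terms of \eqref{eq:operator}, and let \(X\) record the positions at which
the second term is chosen.
\end{proof}

\subsection{Estimates for the integrands}

For a word \(v\), put
\[
\psi_v(x)=2^{|v|}\phi_v(x)=(2x)^{u(v)}(2-2x)^{d(v)},\qquad
I(v)=\int_0^1\psi_v(x)\dd x.
\]
We set \(h(v)^2/|v|=0\) when \(v\) is empty.

\begin{lemma}\label{lem:estimates}
Let \(v\) be a word, and write \(u=u(v)\), \(d=d(v)\), and \(h=h(v)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item For \(0\le x\le1\), we have \(\psi_v(x)\le2^{h^2/|v|}\le2^{|h|}\).
\item For \(1/2\le x\le1\), we have
\(\psi_v(x)\le2^{\max\{h,0\}}\bigl(4x(1-x)\bigr)^{\min\{u,d\}}\).
\item If \(|v|\to\infty\) and \(h^2=o(|v|)\), then
\(I(v)\sim\sqrt{\pi/(2|v|)}\).
\item We have \(I(v\sD)=\dfrac{2(d+1)}{|v|+2}\,I(v)\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), assume that \(v\) is nonempty and put \(\delta=h/|v|\). The
maximum of \(\psi_v\) is attained at \(x=(1+\delta)/2\). Its logarithm,
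divided by \(|v|\), equals
\[
\frac{1+\delta}2\log(1+\delta)+\frac{1-\delta}2\log(1-\delta)
=\sum_{j\ge1}\frac{\delta^{2j}}{2j(2j-1)}\le\delta^2\log2.
\]
For (ii), factor out \((4x(1-x))^{\min\{u,d\}}\) and use \(2x\le2\) and
\(2-2x\le1\). By \eqref{eq:beta}, we have
\(1/I(v)=(|v|+1)2^{-|v|}\binom{|v|}{u}\). This gives (iv), and the
de~Moivre--Laplace local limit theorem gives (iii).
\end{proof}

\section{The fences and a recursion at the first cut}\label{sec:recursion}

We define a sequence of fences and prove two bounds for the terms of a
recursion for their order polynomials.

\subsection{The construction}

Fix an integer \(m\ge1\), integers \(e_1,\ldots,e_m\ge0\), and integers
\(g_1,\ldots,g_m\). Let \(N\) run through the large powers of \(2\), and
put
\[
\gamma_j=2^{g_j}e_j!,\qquad s_j=e_j\log_2N+g_j\qquad(1\le j\le m).
\]
For odd \(j\), define
\[
B_j=\begin{cases}
\sU^N\sD^{e_j}\sU^{N+s_j},&j\le m,\\
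\sU^N(\sD\sU)^{N^3},&j=m+1.
\end{cases}
\]
For even \(j\), use the same words with \(\sU\) and \(\sD\) interchanged.
Set \(W=B_1B_2\cdots B_{m+1}\). Fix a real number \(z>0\), and put
\begin{equation}\label{eq:parameters}
\tau=2N\,4^{-N},\qquad t=\tau z,\qquad
\mu=\frac{\sqrt\pi}{2}\,N^{-3/2}.
\end{equation}
In this section and the next, limits are taken as \(N\to\infty\). Implied
constants may depend on \(z\) and on the fixed integers.

We have \(|W|\sim2N^3\), and \(h(B_j)=(-1)^{j-1}2N+O(\log N)\) for
\(j\le m\). Therefore \(h(B_1\cdots B_j)\) equals \(2N+O(\log N)\) for odd
\(j\le m\) and \(O(\log N)\) for even \(j\le m\). Every prefix \(p\) of
\(W\) satisfies
\begin{equation}\label{eq:strip}
-O(\log N)\le h(p)\le2N+O(\log N).
\end{equation}
Hence every factor \(p\) of \(W\) satisfies
\begin{equation}\label{eq:factor}
|h(p)|\le2N+O(\log N),\qquad tI(p)\le N^{O(1)},
\end{equation}
where the second bound follows from Lemma~\ref{lem:estimates}(i). Every
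factor \(p\) of \(B_{m+1}\) satisfies \(|h(p)|\le N\).

\subsection{The recursion}

For a word \(v\), put \(G_v=2^{|v|}T_v1\). This function is nonnegative on
\([0,1]\). By \eqref{eq:transfer}, its integral is
\begin{equation}\label{eq:mass}
M(v):=\int_0^1G_v(x)\dd x=\frac{2^{|v|}\,\Omega_v(t)}{t}.
\end{equation}
Equation~\eqref{eq:operator} gives
\(G_{\lambda q}(x)=\psi_\lambda(x)G_q(x)+2t\int_{J_\lambda(x)}G_q\).
Iterating in the first term yields
\begin{equation}\label{eq:first-cut}
G_v(x)=\psi_v(x)+2t\sum_{v=p\lambda q}\psi_p(x)
\int_{J_\lambda(x)}G_q(y)\dd y.
\end{equation}
The sum runs over the \(|v|\) ways of writing \(v\) as a word \(p\), a
letter \(\lambda\), and a word \(q\). Integrating \eqref{eq:first-cut}, we
obtain
\begin{equation}\label{eq:mass-recursion}
M(v)=I(v)+\sum_{v=p\lambda q}\kappa(p,\lambda,q),
\end{equation}
where
\begin{equation}\label{eq:kappa}
0\le\kappa(p,\lambda,q)
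:=2t\int_0^1\psi_p(x)\int_{J_\lambda(x)}G_q(y)\dd y\dd x
\le2tI(p)M(q).
\end{equation}

\begin{lemma}\label{lem:polynomial}
There is a constant \(C\ge0\) such that, for large \(N\), every suffix
\(v\) of \(W\) satisfies \(M(v)\le N^C\).
\end{lemma}

\begin{proof}
A suffix \(v\) of length at most \(2N^3\) has \(|h(v)|\le1\). A longer
suffix has \(h(v)^2/|v|=O(1/N)\). In both cases,
Lemma~\ref{lem:estimates}(i) gives \(I(v)\le2\) for large \(N\).

For \(i\ge0\), let \(M_i\) be the maximum of \(M(v)\) over the suffixes of
length at most \(|B_{m+1}|+iN\). Apply \eqref{eq:mass-recursion} to a
suffix attaining this maximum. By \eqref{eq:kappa}, the terms with
\(|h(p)|\le N\) have sum at most \(2t\,2^N|W|\,M_i\), which is at most
\(M_i/2\) for large \(N\).

If \(|h(p)|>N\), then \(p\) is not a factor of \(B_{m+1}\), so \(i\ge1\).
Also \(|p|>N\), so \(M(q)\le M_{i-1}\). By \eqref{eq:factor}, these terms
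have sum at most \(N^{O(1)}M_{i-1}\). Thus
\[
M_0\le4,\qquad M_i\le4+N^{O(1)}M_{i-1}\quad(i\ge1).
\]
The lemma follows because \(|W|\le|B_{m+1}|+(2m+1)N\) for large \(N\).
\end{proof}

The next lemma shows that, near the end of an ascending run, the region
\(x\le y\) contributes very little.

\begin{lemma}\label{lem:wrong-order}
Let \(j\le m\) be odd. Let \(p\lambda q\) be a suffix of \(W\) in which
\(p\) lies inside \(B_j\) and ends at most \(\sqrt N\) letters before the
end of \(B_j\). Then
\[
t\iint_{0\le x\le y\le1}\psi_p(x)G_q(y)\dd x\dd y\le(9/16)^NN^{O(1)}.
\]
\end{lemma}

\begin{proof}
Every point of the region has \(x\le3/4\) or \(y\ge3/4\). For
\(x\le3/4\), we have
\[
\psi_p(x)\le2^{e_j}(3/2)^{2N+s_j}\le(9/4)^NN^{O(1)}.
\]
By \eqref{eq:parameters} and Lemma~\ref{lem:polynomial}, this part of the
region contributes at most \((9/16)^NN^{O(1)}\).

The prefix of \(W\) that precedes \(q\) has \(h\)-value
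\(2N+O(\sqrt N)\). By \eqref{eq:strip}, every prefix \(p'\) of \(q\),
including \(q\), has \(h(p')\le O(\sqrt N)\). Moreover, \(q\) contains at
least \(N^3\) letters of each kind. For \(y\ge3/4\),
Lemma~\ref{lem:estimates}(ii) therefore gives
\[
\psi_{p'}(y)\le2^{O(\sqrt N)},\qquad
\psi_q(y)\le2^{O(\sqrt N)}(3/4)^{N^3}.
\]
Substituting these bounds and Lemma~\ref{lem:polynomial} into
\eqref{eq:first-cut} for the word \(q\), we obtain
\(G_q(y)\le4^{-N}2^{O(\sqrt N)}\). Since \(tI(p)\le N^{O(1)}\), the part
with \(y\ge3/4\) contributes at most \(4^{-N}2^{O(\sqrt N)}\).
\end{proof}

Interchanging \(\sU,\sD\) and replacing \(x\) by \(1-x\) preserves \(I\),
\(M\), and \(\kappa\). For even \(j\), the same proof, with the lower
bound in \eqref{eq:strip}, gives Lemma~\ref{lem:wrong-order} for the
region \(x\ge y\).

\section{Scaling limits}\label{sec:limits}

We show that only two terms of \eqref{eq:mass-recursion} survive in the
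limit. We then vary the parameters \(\gamma_j\) to prove
Theorem~\ref{thm:main}.

\subsection{The limit of the recursion}

Define polynomials \(Q_j\) by
\[
Q_{m+1}(z)=1,\qquad Q_j(z)=1+\gamma_jzQ_{j+1}(z)\quad(1\le j\le m).
\]
Let \(W_{j,i}\) be the word obtained from \(B_j\cdots B_{m+1}\) by
deleting its first \(i\) letters.

\begin{proposition}\label{prop:limit}
For \(1\le j\le m+1\) and every fixed integer \(i\ge0\),
\begin{equation}\label{eq:limit}
\frac{M(W_{j,i})}{\mu}\longrightarrow1+2^{1-i}\bigl(Q_j(z)-1\bigr).
\end{equation}
In particular, \(M(W_{j,1})/\mu\to Q_j(z)\).
\end{proposition}

\begin{proof}
We use descending induction on \(j\), for all fixed \(i\) simultaneously.
Apply \eqref{eq:mass-recursion} to \(v=W_{j,i}\). Since \(|v|\sim2N^3\)
and \(h(v)=O(N)\), Lemma~\ref{lem:estimates}(iii) gives \(I(v)\sim\mu\).
This accounts for the summand \(1\) in \eqref{eq:limit}.

Call a family of terms \(\kappa(p,\lambda,q)\) \emph{negligible} if its
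members are uniformly \(O(N^{-A})\) for every \(A\). There are \(O(N^3)\)
terms, so a negligible family has sum \(o(\mu)\). For \(j=m+1\), every
term is at most \(2t\,2^NN^C\). All terms are then negligible, and
\eqref{eq:limit} follows.

Let \(j\le m\). We treat odd \(j\); the even case is its mirror image.
Write \(v=BW_{j+1,0}\), where \(B\) is \(B_j\) without its first \(i\)
letters. Then \(u(B)=2N+s_j-i\) and \(d(B)=e_j\), and \(W_{j+1,0}\) begins
with \(\sD^N\). By \eqref{eq:beta} and the identity
\(2^{s_j}=2^{g_j}N^{e_j}\),
\begin{equation}\label{eq:run}
tI(B)\sim\tau z\cdot2^{2N+s_j+e_j-i}\,\frac{e_j!}{(2N)^{e_j+1}}
=2^{-i}\gamma_jz.
\end{equation}
We sort the terms of \eqref{eq:mass-recursion} by \(r=|p|-|B|\).

\smallskip
\emph{Case 1: \(r<-\sqrt N\).}
Here \(I(p)\le2^{|p|}\le4^N2^{-\sqrt N}N^{O(1)}\). These terms are
negligible by \eqref{eq:kappa} and Lemma~\ref{lem:polynomial}.

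\smallskip
\emph{Case 2: \(-\sqrt N\le r<0\).}
The letter \(\lambda\) belongs to the last run of \(B_j\), so
\(\lambda=\sU\). The integral in \eqref{eq:kappa} is taken over
\(x\le y\). These terms are negligible by Lemma~\ref{lem:wrong-order}.

\smallskip
\emph{Case 3: \(r=0\).}
Here \(p=B\), \(\lambda=\sD\), and \(q=W_{j+1,1}\). The integral in
\eqref{eq:kappa} is taken over \(y\le x\). By
Lemma~\ref{lem:wrong-order}, extending it to \([0,1]^2\) changes the term
by \(o(\mu)\). The induction hypothesis and \eqref{eq:run} give
\[
\frac{\kappa(B,\sD,W_{j+1,1})}{\mu}
=2tI(B)\,\frac{M(W_{j+1,1})}{\mu}+o(1)
\longrightarrow2^{1-i}\gamma_jzQ_{j+1}(z)
=2^{1-i}\bigl(Q_j(z)-1\bigr).
\]

\smallskip
\emph{Case 4: \(1\le r<N\).}
Here \(p=B\sD^r\) and \(q=W_{j+1,r+1}\). Lemma~\ref{lem:estimates}(iv)
gives
\[
I(p)=I(B)\prod_{l=1}^{r}\frac{2(e_j+l)}{|B|+l+1}.
\]
Since \(|B|\sim2N\), all factors of the product are at most \(1\) for
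large \(N\), and the factor with a fixed index \(l\) is \(O(1/N)\). Fix an
integer \(R\ge C+5\). For \(r\le R\), the induction hypothesis gives
\(M(q)=O(\mu)\), so the term is \(O(\mu/N)\). For \(r>R\),
Lemma~\ref{lem:polynomial} shows that the term is
\(O(N^{C-R})=O(N^{-5})\), uniformly in \(r\). The sum over \(1\le r<N\) is
therefore \(O(\mu/N+N^{-4})=o(\mu)\).

\smallskip
\emph{Case 5: \(r\ge N\).}
Here \(|p|\ge(3+o(1))N\). By \eqref{eq:factor} and
Lemma~\ref{lem:estimates}(i), we have \(I(p)\le2^{(4/3+o(1))N}\). These
terms are negligible by \eqref{eq:kappa} and Lemma~\ref{lem:polynomial}.

\smallskip
Adding the five cases proves \eqref{eq:limit}.
\end{proof}

\subsection{Density and the proof of the main theorem}

The next lemma is a weak form of Benford's law for factorials; see
Diaconis \cite{Diaconis}. We prove it directly.

\begin{lemma}\label{lem:dense}
The set \(\Gamma=\{2^ge!:g\in\mathbb Z,\ e\in\mathbb Z_{\ge0}\}\) is dense
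in \((0,\infty)\).
\end{lemma}

\begin{proof}
Fix \(\varepsilon>0\), and let \(E\) be a power of \(2\). The numbers
\(y_i=(E+i)!/E^i\) belong to \(\Gamma\). For
\(1\le i\le l:=\lfloor\varepsilon E\rfloor\), we have
\(y_i/y_{i-1}=1+i/E\le1+\varepsilon\). For large \(E\), we also have
\(y_l/y_0\ge1+l(l+1)/(2E)\ge2\). Thus every number in \([y_0,2y_0]\) is
within a factor \(1+\varepsilon\) of an element of \(\Gamma\). Since
\(2\Gamma=\Gamma\), the same holds for every positive number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (iii) implies (ii). The order polynomial of a nonempty skew
shape has zero constant term and nonnegative coefficients \cite{FMPSkew},
so (ii) implies (i).

Let \(\mathcal L\) be the set of entire functions satisfying (iii). It is
closed under multiplication by positive constants. A diagonal argument
shows that it is closed under uniform convergence on compact sets.

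Take \(w=W_{1,1}\) and \(A=2^{|w|}/(\tau\mu)\). The word \(w\) and the
numbers \(A,\tau\) do not depend on \(z\). By \eqref{eq:mass} and
Proposition~\ref{prop:limit}, for every \(z>0\),
\begin{equation}\label{eq:polynomial-limit}
A\,\Omega_w(\tau z)=\frac{zM(w)}{\mu}\longrightarrow zQ_1(z)
=z+\gamma_1z^2+\gamma_1\gamma_2z^3+\cdots+\gamma_1\cdots\gamma_mz^{m+1}.
\end{equation}
The coefficients of \(\Omega_w\) are nonnegative by \eqref{eq:cuts}, so
\(|\Omega_w(\tau\zeta)|\le\Omega_w(\tau z)\) for complex \(\zeta\) with
\(|\zeta|\le z\). The polynomials \(A\,\Omega_w(\tau\zeta)\) are therefore
uniformly bounded on compact sets. By Vitali's theorem, the convergence in
\eqref{eq:polynomial-limit} is uniform on compact subsets of
\(\mathbb C\). Hence \(zQ_1\in\mathcal L\) for all
\(\gamma_1,\ldots,\gamma_m\in\Gamma\).

By Lemma~\ref{lem:dense}, the set \(\mathcal L\) contains every polynomial
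\(\sum_{k=1}^{m+1}f_kz^k\) with all \(f_k>0\). Taking limits allows
\(f_k\ge0\). Finally, a function satisfying (i) is the limit of its Taylor
polynomials, so it belongs to \(\mathcal L\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
Choose \(r_1,\ldots,r_m>0\), and apply Theorem~\ref{thm:main} to
\(f(z)=\sum_{k=1}^{m+1}r_1\cdots r_{k-1}z^k\). The Taylor coefficients
converge, so the fences \(P_i\) satisfy
\[
\tau_i\,\frac{c_{k+1}}{c_k}\to r_k\quad(1\le k\le m),\qquad
\frac{c_k^2}{c_{k-1}c_{k+1}}\to\frac{r_{k-1}}{r_k}\quad(2\le k\le m).
\]
Since the numbers \(r_k\) are arbitrary, (i) and (ii) follow.

For (iii), choose \(q\) so large that the sector contains a root \(\zeta\)
of \(1+z^q\). Apply Theorem~\ref{thm:main} to \(z(1+z^q)\). By Hurwitz's
theorem, \(\Omega(P_i,t)\) has a zero of the form
\(\tau_i(\zeta+o(1))\). These zeros lie in the sector for large \(i\) and
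tend to \(0\).
\end{proof}

\section{Explicit failures of log-concavity}\label{sec:examples}

Both results of this section use the words \(\sU^N\sD^N\sU^N\).

\begin{proposition}\label{prop:example}
The fence of \(\sU^6\sD^6\sU^6\) has \(19\) elements and satisfies
\(c_2^2<c_1c_3\).
\end{proposition}

\begin{proof}
We apply \eqref{eq:cuts}. First, \(c_1=\beta(12,6)=1/352716\).

For \(c_2\), let \(0\le i\le5\). The cut in the first run that is preceded
by \(i\) letters contributes
\[
\iint_{x\le y}x^iy^{11-i}(1-y)^6\dd x\dd y=\frac{c_1}{i+1}.
\]
The cut in the last run that is followed by \(i\) letters contributes
\[
\iint_{x\le y}x^{11-i}(1-x)^6y^i\dd x\dd y
=\frac{\beta(11-i,6)-c_1}{i+1}.
\]
In the middle run, pair the cut preceded by \(j\) letters \(\sD\) with the
cut preceded by \(5-j\) such letters. After the variables are exchanged in
one integral, the two integrands agree and the two regions fill the unit
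square. The pair contributes \(\beta(6,j)\beta(6,5-j)\). Therefore
\begin{align*}
c_2&=\sum_{i=0}^5\frac{\beta(11-i,6)}{i+1}
+\sum_{j=0}^2\beta(6,j)\beta(6,5-j)\\
&=\frac1{222768}+\frac1{272272}+\frac1{240240}+\frac1{180180}
+\frac1{120120}+\frac1{72072}\\
&\qquad+\frac1{38808}+\frac1{129360}+\frac1{211680}
<\frac1{12500}.
\end{align*}

For \(c_3\), keep only the term \(X=\{7,13\}\). Integrating over the first
and third variables gives
\[
c_3\ge\frac1{42}\int_0^1(1-y)^5(1-y^7)(1-y^6)\dd y
\ge\frac1{42}\Bigl(\frac16-\frac1{10296}-\frac1{5544}\Bigr)>\frac1{253}.
\]
Hence \(c_1c_3>1/89237148>1/12500^2>c_2^2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put \(N=\lceil10\log n\rceil\), \(w=\sU^N\sD^N\sU^N\), and
\(K=\lfloor n/(3N+1)\rfloor\). Then \(K\ge n/(31\log n)\) for large \(n\).
In this proof, write \(c_k=c_k(w)\). We claim that
\begin{equation}\label{eq:three}
\frac{(4/27)^N}{3N+1}\le c_1\le(4/27)^N,\qquad
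c_2\le12N\,4^{-N},\qquad c_3\ge\frac1{8N^2(N+1)}.
\end{equation}
The bounds on \(c_1=\beta(2N,N)\) follow from \(\binom{3N}N\le(27/4)^N\)
and \(x^2(1-x)\le4/27\). For each of the \(3N\) single cuts, the integrand
in \eqref{eq:cuts} contains at least \(N-1\) factors of the form
\(x_i(1-x_i)\le1/4\). This gives the bound on \(c_2\). For \(c_3\), keep
the term \(X=\{N+1,2N+1\}\) and restrict its integral to
\(x_2\le1/2\le\min\{x_1,x_3\}\). We also have \(0\le c_k\le\Omega_w(1)=1\)
for all \(k\).

Set \(\sigma=\sqrt{c_1/c_3}\). Then
\[
F(z):=\frac{\Omega_w(\sigma z)}{c_1\sigma z}=1+z^2+\eta(z),\qquad
\eta(z)=\frac{c_2}{\sqrt{c_1c_3}}\,z
+\sum_{k\ge4}\frac{c_k}{c_3}\,\sigma^{k-3}z^{k-1}.
\]
Since \(\sqrt{27}/8<2/3\) and \(\sqrt{4/27}<2/3\), the bounds
\eqref{eq:three} show that \(c_2/\sqrt{c_1c_3}\) and \(\sigma/c_3\) are at
most \((2/3)^N\le n^{-4}\) for large \(n\). Summing a geometric series
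gives
\begin{equation}\label{eq:eta}
0\le\eta(\rho)\le3n^{-5/2}\qquad(0\le\rho\le\sqrt n).
\end{equation}

Let \(P\) be the disjoint union of \(K\) copies of the fence of \(w\) and
\(n-K(3N+1)\) isolated elements. Placing the components in disjoint rows
and columns realizes \(P\) as a skew shape with \(n\) cells. Order
polynomials multiply under disjoint unions. Thus \(\Omega(P,\sigma z)\) is
the product of a positive constant, a power of \(z\), and
\(F(z)^K=\sum_j\alpha_jz^j\). It suffices to prove that
\(\alpha_{2i+1}^2<\alpha_{2i}\alpha_{2i+2}\) for \(0\le i<K\).

Put \(\rho=\sqrt{(i+1)/(K-i)}\le\sqrt n\). The numbers
\(\binom Kl\rho^{2l}\) attain their maximum at both \(l=i\) and \(l=i+1\).
Since \(\eta\) has nonnegative coefficients,
\[
\min\{\alpha_{2i}\rho^{2i},\ \alpha_{2i+2}\rho^{2i+2}\}
\ge\frac{(1+\rho^2)^K}{K+1}.
\]
The polynomial \((1+z^2)^K\) has no terms of odd degree. Hence, for large
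\(n\), \eqref{eq:eta} gives
\[
\alpha_{2i+1}\rho^{2i+1}\le F(\rho)^K-(1+\rho^2)^K
\le(1+\rho^2)^K\bigl(e^{K\eta(\rho)}-1\bigr)
<\frac{(1+\rho^2)^K}{K+1}.
\]
Squaring this inequality and comparing it with the preceding one completes
the proof.
\end{proof}

\section{Unimodality}\label{sec:unimodality}

The rescaling in Theorem~\ref{thm:main} cannot be omitted, because the
first coefficient ratio of a large fence is always large.

\begin{proposition}\label{prop:harmonic}
Every fence with \(n\ge2\) elements satisfies
\(c_2\ge c_1\sum_{i=1}^{n-1}1/i\).
\end{proposition}

\begin{proof}
Let \(P\) be the fence of \(w\). Splitting a chain with \(2t\) elements
into two halves gives
\(\Omega(P,2t)=\sum_Y\Omega(Y,t)\,\Omega(P\setminus Y,t)\), where \(Y\)
runs over the order ideals and \(\Omega(\varnothing,t)=1\). The order
polynomial of a disconnected poset is divisible by \(t^2\). Each edge of
the Hasse diagram determines exactly one ideal \(Y\) for which \(Y\) and
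\(P\setminus Y\) are nonempty and connected, and all such ideals arise in
this way. Comparing coefficients of \(t^2\) gives
\[
2c_2(w)=\sum_{w=p\lambda q}c_1(p)\,c_1(q).
\]
Now \(1/c_1(v)=(|v|+1)\binom{|v|}{u(v)}\) for every word \(v\), and
\(\binom{|w|}{u(w)}\ge\binom{|p|}{u(p)}\binom{|q|}{u(q)}\). Therefore
\[
\frac{2c_2(w)}{c_1(w)}\ge\sum_{i=1}^{n-1}\frac{n}{i(n-i)}
=2\sum_{i=1}^{n-1}\frac1i.\qedhere
\]
\end{proof}

For the fences of Section~\ref{sec:recursion}, the first \(m\) ratios
\(c_{k+1}/c_k\) tend to infinity. The prescribed failures of log-concavity
thus occur where the coefficients increase. We have not been able to
decide the following question.

\begin{question}
Is the coefficient sequence of the order polynomial of every skew shape
unimodal?
\end{question}

\begin{thebibliography}{99}

\bibitem{AMSE}
Y.~Alavi, P.~J. Malde, A.~J. Schwenk, and P.~Erd\H{o}s,
\emph{The vertex independence sequence of a graph is not constrained},
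Congr. Numer. \textbf{58} (1987), 15--23.

\bibitem{Brenti}
F.~Brenti, \emph{Unimodal, log-concave and P\'olya frequency sequences in
combinatorics}, Mem. Amer. Math. Soc. \textbf{81} (1989), no.~413.

\bibitem{Diaconis}
P.~Diaconis, \emph{The distribution of leading digits and uniform
distribution mod \(1\)}, Ann. Probab. \textbf{5} (1977), 72--81.

\bibitem{FerroniHigashitani}
L.~Ferroni and A.~Higashitani, \emph{Examples and counterexamples in
Ehrhart theory}, arXiv:2307.10852.

\bibitem{FMPSkew}
L.~Ferroni, A.~H. Morales, and G.~Panova, \emph{Skew shapes, Ehrhart
positivity and beyond}, arXiv:2503.16403.

\bibitem{FMPLPM}
L.~Ferroni, A.~H. Morales, and G.~Panova, \emph{Ehrhart positivity for
lattice path matroids}, arXiv:2605.22673.

\bibitem{FominKirillov}
S.~Fomin and A.~N. Kirillov, \emph{Reduced words and plane partitions},
J. Algebraic Combin. \textbf{6} (1997), 311--319.

\bibitem{Huang}
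Huang, preprint on threshold and Bernstein transfer methods for fences and
circular fences, 2026, as described in the introduction of \cite{Tilepe}.

\bibitem{JochemkoMenon}
K.~Jochemko and K.~Menon, \emph{Ehrhart positivity for marked order
polytopes}, arXiv:2604.08394.

\bibitem{Kahane}
Y.~Kahane, \emph{Combinatorial interpretation of the coefficients of the
order polynomial of fence posets}, arXiv:2607.11225.

\bibitem{Kreweras}
G.~Kreweras, \emph{Sur une classe de probl\`emes de d\'enombrement li\'es
au treillis des partitions des entiers}, Cahiers du B.U.R.O. \textbf{6}
(1965).

\bibitem{LiuTsuchiya}
F.~Liu and A.~Tsuchiya, \emph{Stanley's non-Ehrhart-positive order
polytopes}, Adv. in Appl. Math. \textbf{108} (2019), 1--10.

\bibitem{Stanley}
R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom.
\textbf{1} (1986), 9--23.

\bibitem{Tilepe}
A.~Til\`epe, \emph{Kahane's skew-shape block conjecture, exponential
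transfers, and diagonal bounds for order polynomials}, arXiv:2611.14506.

\end{thebibliography}
\end{document}
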